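\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\P{{\mathbf P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\step}[1]{\medbreak\noindent\textbf{#1}}

\begin{document}

\title[Algebraic--geometric codes of positive rate]{The dimension and the dual minimum distance of algebraic--geometric codes of positive rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety of dimension $n$ and bounded degree over a large finite field $\F_q$. We study the code given by the forms of degree $m$ on $X(\F_q)$ when $m$ is proportional to $q$. Up to $O(q^{n-1/3})$, its dimension is the number of conditions imposed by the Frobenius neighbourhood of one general geometric point. Over a prime field $\F_p$, we also determine its dual minimum distance up to a constant factor, outside short transition intervals. This distance has order $p^j$ for an integer $j$ which is read off the subvarieties of $X$ of bounded degree. As a consequence, in any dimension and at any prescribed rate, almost all hypersurfaces of a suitable degree over $\F_p$ give a code whose minimum distance and dual minimum distance are both proportional to the length.
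\end{abstract}

\maketitle

\noindent\textbf{AMS Classification:} 94B27, 14G15, 14C20, 13D40.

\noindent\textbf{Keywords:} Algebraic--geometric codes, Hilbert functions, Cayley--Bacharach problems, Frobenius morphism, Stepanov's method.

\section*{Introduction}

On a curve, the Riemann--Roch theorem gives the dimension of a functional code, and Goppa's bounds control the minimum distances of the code and of its dual. On a variety $X$ of dimension $n\geq 2$, the length is about $q^n$, so that forms of degree $m$ yield a positive rate only if $m$ is proportional to $q$. In this range the evaluation map need not be injective, and even the dimension of the code is a problem. It has been computed for special varieties, such as projective spaces \cite{Sor}, toric varieties \cite{Rua} and quadric surfaces \cite{CD}. General lower bounds for the minimum distance are given in \cite{Han,CLP}; see \cite{Lit} for a survey.

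The duals of these codes form a new class, and Couvreur \cite{Cou} asked whether it contains good codes. He identified the dual minimum distance with the least number of rational points which are \emph{$m$--linked}, that is, impose dependent conditions on forms of degree $m$. He then classified the minimal such sets having at most $3m$ points. A further bound for surfaces appears in \cite{Cou2}. Larger configurations have since been studied in \cite{Pic,LU,Ban,End}, and a separation theorem with optimal leading term is proved in \cite[Theorem C]{CCZ}. On a fixed variety, geometric criteria of this kind cannot give more than a multiple of $m$, since any curve carries $m$--linked sets of $O(m)$ geometric points. To go from $m$ to $q^n$, one has to use that the points are rational.

In this article we treat the range of positive rates on an arbitrary variety. Theorem \ref{dim} says that $X(\F_q)$ has almost the same Hilbert function as the subscheme defined by the $q$--th Frobenius power of the ideal of a general point. Thus the asymptotic rate is a geometric invariant. Theorem \ref{dual} says that, over a prime field, the dual minimum distance is a staircase function of $m$ whose steps have heights among $p,p^2,\ldots,p^n$, and it locates the steps. Behind it lies a structure theorem for arbitrary subsets of $\P^N(\F_p)$ (Theorem \ref{reg}): almost all linear relations between the points come from dense subsets of varieties of bounded degree.

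These results answer Couvreur's question positively in each fixed dimension, for growing prime alphabets (Corollary \ref{good}). The codes obtained have the rate and the designed distance of a product of Reed--Solomon codes, but their dual distance has order $p^n$ instead of $p$. We do not claim that they improve on codes from curves of growing genus.

Several ideas are borrowed. Frobenius neighbourhoods are the basic objects of Hilbert--Kunz theory \cite{Mon,Tri} and of Frobenius--Seshadri constants \cite{MS}. The comparison of an operator with a generic scalar in Section \ref{secdim} was suggested by the extension of rank functions in \cite{JZ}. Section \ref{secstep} uses Stepanov's method \cite{Bom}; for plane curves, Proposition \ref{stepanov} is known through the work of St\"ohr and Voloch \cite{SV,Vol}. Looking at the equations of a variety at several scales is in the spirit of \cite{Wal}, and the increment argument of Section \ref{secend} is that of Szemer\'edi's regularity lemma.

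\subsection*{Contents}
Sections \ref{seccodes} and \ref{seclink} contain the definitions. The main theorems are stated in Section \ref{secmain} and applied in Section \ref{secex}. Section \ref{sectools} collects known estimates. Theorem \ref{dim} is proved in Section \ref{secdim}, and the structure theorem in Sections \ref{secstep} and \ref{secend}.

\section{Algebraic--geometric codes}\label{seccodes}

Let $k$ be an algebraic closure of $\F_q$, of characteristic $p$. A \emph{variety} is geometrically integral, and possibly singular. Denote by $S_m$ the space of forms of degree $m$ on $\P^N$. For a closed subscheme $Z\subset\P^N$ with homogeneous ideal $I(Z)$, put $h_Z(m)=\dim S_m/I(Z)_m$. This function is nondecreasing and does not change under field extension.

Let $X\subset\P^N$ be a variety over $\F_q$. After choosing homogeneous coordinates for each rational point, we define $C_m(X)$ as the image of the evaluation map $S_m\to\F_q^{X(\F_q)}$. Thus $\dim C_m(X)=h_{X(\F_q)}(m)$. For a complete intersection, the functional codes of \cite{Cou} are equivalent to puncturings of $C_m(X)$. We write $d_m(X)$ and $d_m^\bot(X)$ for the minimum distances of $C_m(X)$ and of $C_m(X)^\bot$. The zero code has infinite distance.

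\section{Linked points and Frobenius neighbourhoods}\label{seclink}

\begin{defn}
The \emph{excess} of a set $\Gamma\subset\P^N(\F_q)$ in degree $m$ is $e_\Gamma(m)=|\Gamma|-h_\Gamma(m)$. As in \cite{Cou}, $\Gamma$ is \emph{$m$--linked} if $e_\Gamma(m)>0$.
\end{defn}

The excess is the dimension of the space of linear relations between the evaluations at the points of $\Gamma$. Hence it grows with $\Gamma$, and $d_m^\bot(X)$ is the least size of an $m$--linked subset of $X(\F_q)$. The form $x_0\prod_{i\geq1}(x_0^{q-1}-x_i^{q-1})$ vanishes at all rational points but one. Changing coordinates, we get
\begin{equation}\label{full}
h_\Gamma(m)=|\Gamma|\quad\text{for } m\geq Nq.
\end{equation}

\begin{defn}
Let $P\in X(k)$ be a smooth point with local parameters $t_1,\ldots,t_n$. Its \emph{Frobenius neighbourhood} $P^{[q]}$ is the subscheme of $X_k$, of length $q^n$, defined by $\mathfrak m_P^{[q]}=(t_1^q,\ldots,t_n^q)$. We put
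$$f_X(q,m)=\max_P h_{P^{[q]}}(m).$$
\end{defn}

By semicontinuity, the maximum is attained at a general point. The function $f_X$ depends only on $X_k\subset\P^N_k$. It equals $q^n$ as soon as $S_m$ separates jets of order $n(q-1)$ at some smooth point, and in particular for $m\geq nq$.

\section{Parameters of the codes and of their duals}\label{secmain}

\subsection{Context and notations}
From now on, $X\subset\P^N$ is a variety over $\F_q$ of dimension $n\geq1$ and degree $a$. Unless otherwise stated, implied constants depend only on $N$ and $a$. By the Lang--Weil estimate, the length of $C_m(X)$ is $q^n+O(q^{n-1/2})$. The words ``for large $p$'' mean that $p$ exceeds a bound depending only on the numerical parameters fixed in the statement.

\subsection{The dimension}

\begin{thm}\label{dim}
For every prime power $q$ and every $m\geq0$,
$$\dim C_m(X)=f_X(q,m)+O(q^{n-1/3}).$$
\end{thm}

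\begin{cor}\label{limit}
Fix $X$ over $\F_{q_0}$ and $\alpha>0$. When $q$ runs through the powers of $q_0$, the rate of $C_{\lfloor\alpha q\rfloor}(X_{\F_q})$ tends to a limit $\varphi_X(\alpha)$, which depends only on $\alpha$ and on $X_k\subset\P^N_k$.
\end{cor}

\subsection{The dual minimum distance}

Here $q=p$ is prime. Given $D>1$, call a variety $V$ over $\F_p$ \emph{$m$--deficient} if
$$\deg V\leq D\quad\text{and}\quad f_V(p,m)\leq(1-1/D)\,p^{\dim V}.$$
Let $m_j$ be the largest $m$ such that $X$ contains an $m$--deficient variety of dimension between $1$ and $j$, or $0$ if there is none. Thus $0=m_0\leq m_1\leq\cdots\leq m_n\leq np$.

\begin{thm}\label{dual}
Fix $N$, $a$ and $0<\varepsilon<1$. There is a constant $D$ such that, for large $p$, for every $X$ over $\F_p$ and for $1\leq j\leq n$:
\begin{enumerate}[(i)]
\item $d_m^\bot(X)\leq p^j$ if $1\leq m\leq m_j$;
\item $d_m^\bot(X)\geq p^j/D$ if $m\geq m_{j-1}+\varepsilon p$;
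\item $C_m(X)^\bot=0$ if $m\geq m_n+\varepsilon p$.
\end{enumerate}
\end{thm}

\begin{thm}[Geometric version of Theorem \ref{dual}]\label{geo}
Fix $N$ and $0<\varepsilon<1$. There is a constant $D$ such that the following holds for large $p$. If $m\geq2\varepsilon p$ and $\Gamma\subset\P^N(\F_p)$ is $m$--linked, then some variety $V$ over $\F_p$, of dimension $i\geq1$ and degree at most $D$, satisfies
$$e_{\Gamma\cap V}(m-\lfloor\varepsilon p\rfloor)\geq p^i/D.$$
\end{thm}

\begin{proof}[Proof of Theorems \ref{dim} and \ref{geo} $\Rightarrow$ Theorem \ref{dual}]
Let $D$ be twice the constant of Theorem \ref{geo} for $\varepsilon/2$. If $1\leq m\leq m_j$, then $X$ contains an $m$--deficient variety $V$ of dimension $i\leq j$. By Theorem \ref{dim}, $\dim C_m(V)+1$ is at most $p^i$ and at most $|V(\F_p)|$. Any set of that many points of $V(\F_p)$ is $m$--linked, which proves (i).

Now let $m\geq\varepsilon p$ and let $\Gamma\subset X(\F_p)$ be $m$--linked. Put $m'=m-\lfloor\varepsilon p/2\rfloor$. Theorem \ref{geo} gives $V$ of dimension $i$ with $e_{\Gamma\cap V}(m')\geq2p^i/D$. We have $V\subset X$, since otherwise $V\cap X$ would have $O_D(p^{i-1})$ rational points, by B\'ezout's theorem and Lemma \ref{count}. Theorem \ref{dim} shows that $V$ is $m'$--deficient, so $m'\leq m_i$. This proves (iii). Under the hypothesis of (ii) it forces $i\geq j$, whence $|\Gamma|\geq p^j/D$.
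\end{proof}

\subsection{The proof of Theorem \ref{geo}}

We shall prove a statement on all sets of rational points, linked or not.

\begin{defn}
A \emph{$D$--partition} of $\Gamma\subset\P^N(\F_p)$ is a partition $\Gamma=\bigsqcup_\nu\Gamma_\nu$, together with distinct varieties $V_\nu\supset\Gamma_\nu$ over $\F_p$, such that
$$\deg V_\nu\leq D\quad\text{and}\quad|\Gamma_\nu|\geq p^{\dim V_\nu}/D.$$
\end{defn}

The number of parts is not bounded, and $V_\nu$ may be a point.

\begin{thm}\label{reg}
Fix $N$ and $\delta>0$. There is a constant $D$ such that, for every prime $p$, every $\Gamma\subset\P^N(\F_p)$ has a $D$--partition satisfying
$$e_\Gamma(m)\leq\sum_\nu e_{\Gamma_\nu}(m)+\delta|\Gamma|\quad\text{for all }m\geq\delta p.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{reg} $\Rightarrow$ Theorem \ref{geo}]
We may assume that $\Gamma$ is minimally $m$--linked. It then carries a relation $(c_P)_{P\in\Gamma}$ in degree $m$ with no zero coefficient. Put $t=\lfloor\varepsilon p\rfloor$. For each $g\in S_t$, the vector $(c_Pg(P))$ is a relation in degree $m-t$. By (\ref{full}) and Lemma \ref{hilb}(i),
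$$e_\Gamma(m-t)\geq h_\Gamma(t)\geq(t/Np)^N|\Gamma|\geq2\delta|\Gamma|,\qquad\text{where }\delta=\tfrac12(\varepsilon/2N)^N.$$
Apply Theorem \ref{reg} with this $\delta$. Some part satisfies $e_{\Gamma_\nu}(m-t)\geq\delta|\Gamma_\nu|$. This part is not a single point, so $\dim V_\nu\geq1$, and $V=V_\nu$ has the required property.
\end{proof}

\begin{rem}\label{herm}
Theorem \ref{reg} fails over fields of square order. The Hermitian curve has $q^{3/2}+1$ rational points, whose excess in degree $\lfloor q/2\rfloor$ is at least about half their number. Since it meets any curve of bounded degree in $O(\sqrt q)$ points, its only $D$--partition, for large $q$, is the partition into points.
\end{rem}

\section{Examples and applications}\label{secex}

\subsection{Some rate functions}

For a curve of degree $a$, we have $P^{[q]}=qP$ and $\varphi_X(\alpha)=\min(a\alpha,1)$.

\begin{exmp}
Suppose that $X_k$ is the toric variety embedded by a lattice polytope $\Pi\subset\mathbf R^n$. The Frobenius neighbourhood of the origin of the torus is $\mu_q^n$, whose ring has a basis of characters indexed by $(\mathbf Z/q)^n$. Therefore $\varphi_X(\alpha)$ is the volume of the image of $\alpha\Pi$ in $\mathbf R^n/\mathbf Z^n$. This agrees with \cite{Rua} for split tori, and it holds for all twisted forms. For instance, on every anticanonically embedded del Pezzo surface of degree $6$,
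$$\varphi_X(\alpha)=\begin{cases}3\alpha^2&\text{if }\alpha\leq1/2,\\1-(2-3\alpha)^2&\text{if }1/2\leq\alpha\leq2/3,\\1&\text{if }\alpha\geq2/3.\end{cases}$$
\end{exmp}

\subsection{Varieties with no subvarieties of low degree}

In \cite{Cou}, excluding lines and conics multiplies the lower bound for the dual distance by about $3$. When $m$ is proportional to $p$, excluding subvarieties of low degree gains powers of $p$.

\begin{thm}\label{crit}
Fix $N$, $a$ and $\lambda>0$. There is a constant $D$ such that the following holds for large $p$ and $2\leq j\leq n$. If every subvariety of $X_k$ of dimension $l$, with $1\leq l<j$, has degree at least $(l\lambda)^l$, then
$$d_m^\bot(X)\geq p^j/D\quad\text{for all }m\geq jp/\lambda.$$
\end{thm}

\begin{proof}
Apply Theorem \ref{dual} with $\varepsilon\leq1/(2\lambda)$. Choose $\lambda'<\lambda$ with $\lambda'(j-\frac12)>\lambda(j-1)$. Let $V\subset X$ have degree at most $D$ and dimension between $1$ and $j-1$. By Lemma \ref{jets}, forms of degree $m\geq(j-\frac12)p/\lambda$ separate jets of order $(j-1)p$ at a smooth point of $V$. Thus $V$ is not $m$--deficient, and $m_{j-1}\leq(j-\frac12)p/\lambda$.
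\end{proof}

The hypothesis has the right shape. Indeed, suppose that $X$ contains a variety $W$ over $\F_p$, of dimension $l$ and bounded degree, with $\deg W\binom{m+l}{l}\leq p^l/2$. Then $d_m^\bot(X)\leq p^l$ for large $p$, by Lemma \ref{hilb}(ii).

\subsection{Hypersurfaces}

Fix $n$ and $a\geq n!$. Let $c$ be the largest integer with $n!\,c^n\leq a$, and write $a=(1+\varepsilon_a)\,n!\,c^n$. Note that $\varepsilon_a\to0$ as $a\to\infty$.

\begin{thm}\label{hyp}
For every prime power $q$, all but a proportion $O(q^{-1/9})$ of the hypersurfaces $X\subset\P^{n+1}$ of degree $a$ over $\F_q$ satisfy
\begin{align*}
\dim C_m(X)&\geq\min(q,cm)^n-O(q^{n-1/9})&&\text{for all }m,\\
d_m(X)&\geq(q-cm)^n-\varepsilon_aq^n-O(q^{n-1/9})&&\text{for all }m\leq q/c.
\end{align*}
\end{thm}

For $a=n!\,c^n$, the first inequality says that the evaluation map has asymptotically maximal rank in every degree. This is false for $\P^n$ when $n\geq2$.

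\begin{proof}
Let $\mu(m)$ be the maximum of $h_{P^{[q]}}(m)$ over all hypersurfaces of degree $a$ over $k$, reducible or not, and all their smooth points $P$.

\step{Step 1. A special hypersurface.}
Embed $(\P^1)^n$ by $\mathcal O(c,\ldots,c)$, project it birationally onto a hypersurface of degree $n!\,c^n$, and add $a-n!\,c^n$ hyperplanes. For $m\leq2q$, the forms of degree $m$ give a subspace of codimension $O(q^{n-1})$ of the sections of $\mathcal O(cm,\ldots,cm)$. These sections have rank $\min(q,cm+1)^n$ on a Frobenius neighbourhood. Hence $\mu(m)\geq\min(q,cm)^n-O(q^{n-1})$.

\step{Step 2. The universal hypersurface.}
Let $\P^r$ parameterise the hypersurfaces $X_s$, and let $\mathcal X\subset\P^{n+1}\times\P^r$ be their total space. It is a variety of dimension $n+r$. Embed it by $\mathcal O(1,b)$, where $b=2(n+2)ar$, and suppose that $bm\geq rq$. By (\ref{full}),
$$\dim C_m(\mathcal X)=\sum_{s\in\P^r(\F_q)}\dim C_m(X_s).$$
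Let $(P,s)\in\mathcal X(k)$ attain $\mu(m)$. The ring of $(P,s)^{[q]}$ is free over the ring $\Lambda$ of $s^{[q]}$, and its fibre is the ring of $P^{[q]}\subset X_s$. Forms of degree $bm$ surject onto $\Lambda$. So the forms of bidegree $(m,bm)$ map onto a $\Lambda$--submodule, which contains a free module of rank $\mu(m)$. Thus $f_{\mathcal X}(q,m)\geq q^r\mu(m)$. By Theorem \ref{dim} applied to $\mathcal X$, the mean of $\dim C_m(X_s)$ is at least $\mu(m)-O(q^{n-1/3})$.

On the other hand, Theorem \ref{dim} gives $\dim C_m(X_s)\leq\mu(m)+O(q^{n-1/3})$ whenever $X_s$ is a variety. The other hypersurfaces have proportion $O(1/q)$, and each has $O(q^n)$ points. By Markov's inequality, $\dim C_m(X_s)\geq\mu(m)-q^{n-1/9}$ outside a proportion $O(q^{-2/9})$.

If $bm<rq$ and $X_s$ is a variety, a form not vanishing on $X_s$ has at most $q^n/2$ rational zeros on it, by Lemma \ref{count}. For large $q$ we then have $\dim C_m(X_s)=h_{X_s}(m)\geq\mu(m)$.

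We apply these bounds to the $O(q^{1/9})$ multiples of $\lfloor q^{8/9}\rfloor$ in $[0,2q]$. Monotonicity in $m$ gives the first inequality.

\step{Step 3. The minimum distance.}
Put $m^*=\lfloor q/c\rfloor$. By the first inequality, the evaluation map on $S_{m^*}/I(X)_{m^*}$ has a kernel of dimension at most $\varepsilon_aq^n+O(q^{n-1/9})$. Let $g\in S_m$ give a word of weight $w>0$. The space $gS_{m^*-m}$ has dimension $h_X(m^*-m)\geq(q-cm)^n-O(q^{n-1})$ modulo $I(X)$, and its evaluation has dimension at most $w$. The second inequality follows.
\end{proof}

\begin{cor}\label{good}
Let $n\geq2$ and $0<\rho<1$. For every large enough integer $c$, there is $\delta>0$ with the following property as the prime $p$ tends to infinity. Put $m=\lfloor\rho^{1/n}p/c\rfloor$. For all but a proportion $O(p^{-1/9})$ of the hypersurfaces $X\subset\P^{n+1}$ of degree $a=n!\,c^n$ over $\F_p$:
\begin{enumerate}[(i)]
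\item $C_m(X)$ has rate $\rho+o(1)$ and relative distance at least $(1-\rho^{1/n})^n-o(1)$;
\item $C_m(X)^\bot$ has rate $1-\rho+o(1)$ and relative distance at least $\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{hyp}, only the dual distance remains to be bounded. A general complex hypersurface of degree $a\geq2n-1$ contains no curve of degree less than $a-2n+2$, by \cite[Theorem A]{CCZ}. Containing such a curve is a constructible condition over $\mathbf Z$, so it implies the vanishing of a fixed nonzero integral form in the coefficients. It therefore holds for a proportion $O(1/p)$ of the hypersurfaces over $\F_p$.

On the others, every subvariety of $X_k$ of positive dimension has degree at least $a-2n+2$, as one sees by taking linear sections. Theorem \ref{crit} applies with $j=n$ and $\lambda=(a-2n+2)^{1/(n-1)}/(n-1)$. Since $\lambda/c\to\infty$ with $c$, we have $m\geq np/\lambda$ once $c$ is large.
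\end{proof}

In contrast, on $\P^n$ with $n\geq2$, a code and its dual never both have linear distance. Lines give $d_m^\bot\leq m+2$ for $m<p$, while $d_m=O(p^{n-1})$ for $m\geq p$.

\section{Key tools for the proofs}\label{sectools}

\subsection{Hilbert functions}
The base field is $\F_q$ or $k$. We put $K_N=(N+1)^{N+1}$.

\begin{lem}\label{hilb}
Let $t\geq0$ and $s\geq1$, and let $Y$ and $Z$ be closed subschemes of $\P^N$.
\begin{enumerate}[(i)]
\item The ratio $h_Z(t)/\binom{t+N}{N}$ is nonincreasing in $t$.
\item If $Y$ is reduced of pure dimension $i$, then $h_Y(t)\leq\deg Y\binom{t+i}{i}$.
\item Let $B$ be a scheme defined by forms of degree $s$. Suppose that $Y\subset B$ has pure dimension $i$, and that each irreducible component of $Y$ is an irreducible component of $B$. Then $h_Y(t+Ns)\geq\deg Y\binom{t+i}{i}$.
\item We have $\sum_Wh_W(s)\leq K_Nh_Z(s)$, where $W$ runs through the reduced irreducible components of the zero set of $I(Z)_s$.
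\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is a standard consequence of Macaulay's theorem, and (ii) is the bound of \cite{Cha}.

Item (iii) is due to Chardin and Philippon \cite{CP}. We recall an argument, since we need a non-reduced $Y$. Work over $k$, in general affine coordinates, and take $N-i$ general combinations of the equations of $B$. Over $L=k(x_1,\ldots,x_i)$, the generic points of $Y$ are isolated zeros of these combinations. Let $Q$ be the product of the local algebras of these zeros. The B\'ezoutian of the equations has degree at most $Ns$ and defines an isomorphism $Q^\vee\to Q$, by \cite{SS}. So $Q$ is spanned over $L$ by monomials of degree at most $Ns$. The same holds for its quotient defined by $Y$, which has dimension $\deg Y$. Multiply a monomial basis of this quotient by the monomials of degree at most $t$ in $x_1,\ldots,x_i$. The products are independent on $Y$.

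For (iv), let $Y$ be the union of the components $W$ of dimension $i$. By (ii), (iii) and (i), their contribution is at most
$$\deg Y\binom{s+i}{i}\leq h_Y((N+1)s)\leq(N+1)^Nh_Y(s)\leq(N+1)^Nh_Z(s).\qedhere$$
\end{proof}

\subsection{Rational points and jets}

\begin{lem}\label{count}
An effective cycle $Z$ of dimension $l$ in $\A^N_k$ satisfies
$$\sum_{P\in\F_q^N}\operatorname{mult}_PZ\leq q^l\deg Z.$$
In particular, a closed subset $Z\subset\P^N_k$ of pure dimension $l$ has at most $(N+1)q^l\deg Z$ rational points.
\end{lem}

\begin{proof}
The case $l=0$ is clear. Otherwise we may assume that $Z$ is integral, and choose a coordinate $x$ which is not constant on it. Apply induction to the $q$ cycles $Z\cdot\{x=\lambda\}$, for $\lambda\in\F_q$. Intersecting with a hyperplane through $P$ does not decrease the multiplicity at $P$.
\end{proof}

\begin{lem}\label{jets}
Fix $N$, $D$ and $0<\lambda'<\lambda$. There is a constant $e_0$ such that the following holds for $p>e_0$. Let $V\subset\P^N_k$ be a variety of positive dimension and degree at most $D$, whose subvarieties of each dimension $l\geq1$ have degree at least $(l\lambda)^l$. Then, at some smooth point of $V$, the space $S_m$ separates jets of order $\lceil\lambda'(m-e_0)\rceil$ for all $m\geq e_0$.
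\end{lem}

\begin{proof}
Orders of separation add up under multiplication of forms. So it suffices to find $e$ with $1\leq e\leq e_0$ such that $S_e$ separates jets of order $\lceil\lambda'e\rceil$ at a smooth point.

If no $e_0$ works, take an ultraproduct of counterexamples with $e_0\to\infty$. The ultraproduct of the fields is isomorphic to $\mathbf C$. Varieties of bounded degree form constructible families, so we get a complex variety $V$ which satisfies the hypothesis on degrees, and for which no $e$ works. By \cite[Theorem 3.1]{EKL}, this hypothesis implies that the Seshadri constant of $\mathcal O_V(1)$ at a very general point is at least $\lambda$. By \cite[Theorem 5.1.17]{Laz}, every large $e$ then works. This is a contradiction.
\end{proof}

\section{Moving the diagonal and proof of Theorem \ref{dim}}\label{secdim}

The rational points are defined by the equation $\mathrm{Frob}(P)=P$, and a Frobenius neighbourhood by $\mathrm{Frob}(P)=\text{constant}$. The two right-hand sides are points of $X$ over its own function field. We join them by a curve and carry linear relations along it.

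\subsection*{Context}
We may assume that $q$ is large and, by (\ref{full}), that $m\leq Nq$. Choose a linear projection which maps $X$ finitely and birationally onto a hypersurface of $\P^{n+1}$, followed by a finite separable projection onto $\P^n$. The unsuitable projections lie in a hypersurface of bounded degree (compare \cite[\S6]{CM}), so this choice can be made over $\F_q$.

By Lemma \ref{hilb}(ii), the forms coming from $\P^{n+1}$ have codimension $O(q^{n-1})$ in $S_m/I(X)_m$. The first projection is an isomorphism over the smooth locus of its image, and $O(q^{n-1})$ rational points lie elsewhere. We may therefore assume that $X$ has an affine equation $F(x,y)=0$, where $x=(x_1,\ldots,x_n)$, and $F$ has total degree $a$ and is monic and separable of degree $a$ in $y$.

Let $R=k[x,y]/(F)$, let $K$ be its fraction field, and let
$$R_d=\bigoplus_{j<a}y^j\,k[x]_{\leq d-j}$$
be the image of the polynomials of degree at most $d$. A finite family in $K$ has \emph{height} at most $d$ if it can be written with numerators and a common denominator in $R_d$.

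\subsection{A linear equation}
Consider the polynomial
$$E(\xi,\eta,Y)=\frac{F(\xi,Y)-F(\xi,\eta)}{Y-\eta}.$$
To a point $z=(\xi,\eta)$ of $X$ with coordinates in an $R$--algebra, we attach the linear form
$$\Lambda_z(g_0,\ldots,g_n)=E(\xi,\eta,y^q)\,g_0+\sum_{i=1}^n(x_i^q-\xi_i)\,g_i.$$
Put $W_d=R_{m+d}\times(R_{m+aq+d})^n$. For $z\in X(R)$, let $\kappa_d(z)$ be the dimension over $k$ of the kernel of $\Lambda_z$ on $W_d$. Comparing the dimensions of $W_d$ and $W_0$ gives
\begin{equation}\label{shift}
\kappa_d(z)\leq\kappa_0(z)+O(dq^{n-1})\quad\text{for }d=O(q).
\end{equation}
Let $P=(u,v)\in X(k)$ be a general point, and put $z_0=(x,y)$ and $z_1=(u^q,v^q)$.

\begin{lem}\label{ranks}
We have $\dim C_m(X)-f_X(q,m)=\kappa_0(z_1)-\kappa_0(z_0)+O(q^{n-1})$.
\end{lem}

\begin{proof}
Let $z=(\xi,\eta)$ be $z_0$ or $z_1$, and let $\mathfrak a\subset R$ be the ideal generated by the $x_i^q-\xi_i$. Division by these polynomials does not raise degrees, and the remainders are spanned by the same monomials in both cases. So $\Lambda_z$ maps the subspace $\{g_0=0\}$ of $W_0$ onto $\mathfrak a\cap R_{m+(a+1)q}$, whose dimension is the same for $z_0$ and $z_1$. The rank of $\Lambda_z$ on $W_0$ is this dimension plus the rank of
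$$R_m\to R/\mathfrak a,\qquad g\mapsto E(\xi,\eta,y^q)\,g.$$

For $z_0$, the ring $R/\mathfrak a$ is the product of the rings $k[y]/(F(u',y))$, for $u'\in\F_q^n$. The polynomial $F(u',y)$ is separable for all but $O(q^{n-1})$ values of $u'$. In that case, if $v'$ is a root, then so is $v'^q$, and $E(u',v',v'^q)\neq0$ exactly when $v'^q=v'$. Hence the rank is $\dim C_m(X)+O(q^{n-1})$.

For $z_1$, the ring $R/\mathfrak a$ is the product of the rings of the schemes $(u,v')^{[q]}$, where $v'$ runs through the roots of $F(u,y)$. On such a factor, $y^q$ is the constant $v'^q$, and $E(u^q,v^q,v'^q)\neq0$ exactly when $v'=v$. Hence the rank is $h_{P^{[q]}}(m)=f_X(q,m)$.
\end{proof}

\subsection{Comparison of the kernels}
Theorem \ref{dim} follows from Lemma \ref{ranks} and the next statement.

\begin{prop}
We have $\kappa_0(z_0)=\kappa_0(z_1)+O(q^{n-1/3})$.
\end{prop}

\begin{proof}
Put $M=\lfloor q^{1/3}\rfloor$ and $L=a(M+a)+1$, so that $L\leq q$.

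\step{Step 1. The curve.}
Let
$$A=K[t,Y]/\big(F(x+t(u^q-x),Y)\big),\qquad z=(x+t(u^q-x),Y)\in X(A).$$
By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, the preimage in $X$ of a general line of $\A^n$ is geometrically integral. As $P$ is general, $A$ is a domain. It defines a plane curve of degree $a$ over $K$, with smooth $K$--points $c_0=(0,y)$ and $c_1=(1,v^q)$. For $\iota\in\{0,1\}$, the point $z$ specialises to $z_\iota$ at $c_\iota$, and $\tau=t-\iota$ is a local parameter there.

Let $A_d$ be the $K$--span of the monomials of degree at most $d$ in $t$ and $Y$. The $t^iY^j$ with $j<a$ and $i+j\leq d$ form a basis of it, so $\dim_KA_M=L-O(1)$. By B\'ezout's theorem, a nonzero element of $A_d$ has order at most $ad$ at $c_\iota$. The coefficients of $\Lambda_z$ lie in $A_a$.

\step{Step 2. Taylor expansions.}
At $c_1$, the function $Y$ is a power series with coefficients in $k$ in the $\tau(u_i^q-x_i)$. So its coefficient of $\tau^l$ lies in $R_l$.

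At $c_0$, put $J=\partial F/\partial y\in R$ and substitute $t=J^2T$ and $Y=y+JZ$. After division by $J^2$, the equation of the curve becomes $Z=TG_1(T,Z)+Z^2G_2(T,Z)$, where $G_1$ and $G_2$ have coefficients in $R_C$ for some $C=O(1)$. By induction, the coefficient of $T^l$ in $Z$ lies in $R_{C(2l-1)}$ for $l\geq1$. Let $\theta:R\to K[[t]]$ be the $k$--algebra homomorphism given by the expansion of $z$ at $c_0$. It follows that, for $g\in R_d$, the coefficient of $t^l$ in $\theta(g)$ lies in $J^{-2l}R_{d+O(l)}$.

Hence, at both points, the Taylor map $A_M\to K[\tau]/(\tau^L)$ has a matrix of height $O(M)$. This map is injective. By Cramer's rule, it has a left inverse of height $O(M^2)$, and its image is defined by $O(1)$ linear forms of height $O(M^2)$.

\step{Step 3. Infinitesimal solutions.}
We claim that each $w\in W_0$ with $\Lambda_{z_\iota}(w)=0$ is the constant term of a solution of
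\begin{equation}\label{cong}
\Lambda_z(\widetilde w)\equiv0\pmod{\tau^L}
\end{equation}
at $c_\iota$ whose coefficients lie in $J^{-2L}W_{O(M)}$.

For $\iota=0$, apply $\theta$ to the equation $\Lambda_{z_0}(w)=0$. Since $\theta(g^q)=\theta(g)^q\equiv g^q\pmod{t^q}$ for all $g\in R$, the vector $\widetilde w=\theta(w)$ satisfies (\ref{cong}).

For $\iota=1$, consider the $k$--linear maps $\Lambda_{(\xi,\eta)}$ on $W_0$, for $(\xi,\eta)\in X(k)$. Their rank is constant near the general point $z_1$, so their kernels form a vector bundle there. Thus $w$ extends to a solution which is a power series in $\xi-u^q$ with coefficients in $W_0$. We substitute $\xi-u^q=\tau(u^q-x)$. This proves the claim.

Extend a basis of the kernel in this way and multiply by $1,\tau,\ldots,\tau^{L-1}$. We obtain a $k$--space $\Sigma$ of solutions of (\ref{cong}), of dimension $L\kappa_0(z_\iota)$, with coefficients in $J^{-2L}W_{O(M)}$.

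\step{Step 4. Global solutions.}
We now require each coordinate of $\widetilde w\in\Sigma$ to lie in the image of the Taylor map. This is the vanishing of $O(1)$ $K$--linear forms. Each of them maps $\Sigma$ into a space $\Delta^{-1}R_{O(q)}$ with $0\neq\Delta\in R$, which has dimension $O(q^n)$ over $k$. So we get a $k$--space $\Sigma'\subset(A_M)^{n+1}$ with
$$\dim\Sigma'\geq L\kappa_0(z_\iota)-O(q^n).$$
For $w\in\Sigma'$, the element $\Lambda_z(w)\in A_{M+a}$ has order at least $L$ at $c_\iota$. It is therefore zero.

\step{Step 5. Leading terms.}
Expand the elements of $\Sigma'$ at the other point $c_{1-\iota}$. By Step 2, their coefficients of order less than $L$ lie in $\Delta'^{-1}W_d$, for one nonzero $\Delta'\in R$ and some $d=O(M^2)$. The order of a nonzero element is less than $L$, and its leading coefficient is killed by $\Lambda_{z_{1-\iota}}$. Filtering $\Sigma'$ by the order gives $\dim\Sigma'\leq L\kappa_d(z_{1-\iota})$. With (\ref{shift}), we conclude that
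$$\kappa_0(z_\iota)\leq\kappa_0(z_{1-\iota})+O(M^2q^{n-1})+O(q^n/M)$$
for both values of $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
We follow the argument of \cite{Mon}. Fix the model $R$ over $k$, and let constants depend on $X$. At a general point $P$, each $g\in\mathcal O_P$ is uniquely a sum $\sum x^\beta g_\beta^p$, with $0\leq\beta_i<p$ and $g_\beta\in\mathcal O_P$. Moreover, $g\in\mathfrak m_P^{[pq]}$ if and only if all $g_\beta$ lie in $\mathfrak m_P^{[q]}$. Expanding in this way the monomials in $x,y$ with exponents less than $p$, we find a nonzero $\Delta\in R$ such that
$$\Delta R_{pm}\subset\sum_\beta x^\beta\{g^p:g\in R_{m+O(1)}\}\subset R_{pm+O(1)}.$$
For $m=O(q)$, it follows that
$$\dim(R_{pm}\cap\mathfrak m_P^{[pq]})=p^n\dim(R_m\cap\mathfrak m_P^{[q]})+O(q^{n-1}).$$
So $q^{-n}f_X(q,\lfloor\alpha q\rfloor)$ changes by $O(1/q)$ when $q$ is replaced by $pq$. This sequence converges, and Theorem \ref{dim} concludes the proof.
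\end{proof}

\section{Varieties with many points over a prime field}\label{secstep}

\subsection*{Context}
The base field is $\F_p$ and $N$ is fixed. Integral schemes need not be geometrically integral.

\begin{prop}\label{stepanov}
For every $\gamma>0$ there are $\sigma>0$ and $D$ such that the following holds for large $p$. Let $V\subset\P^N$ be an integral subscheme of dimension $i$, which is a component of the zero set of some forms of degree $s$, with $1\leq s\leq\sigma p$. If $|V(\F_p)|\geq\gamma p^i\deg V$, then $V$ is a variety of degree at most $D$.
\end{prop}

\begin{proof}
We may assume that $0<i<N$. Put $r=N-i$. We work in an affine coordinate chart containing at least a proportion $1/(N+1)$ of $V(\F_p)$. Let $I$ be the ideal of $V$ in this chart and $K$ its function field.

\step{Step 1. Derivations of low degree.}
The gradients of the elements of $I$ span a subspace of $K^N$ of dimension $r$. An element of $I$ has zero gradient exactly when it lies in the symbolic square $I^{(2)}$. This ideal defines a scheme $V^{(2)}$ of degree $(r+1)\deg V$.

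Suppose that the gradients of the elements of degree at most $t$ span a space of dimension $r'<r$. Then there are $r'$ partial derivatives with the following property: a polynomial of degree at most $t$ which lies in $I$, together with these derivatives, lies in $I^{(2)}$. Hence $h_{V^{(2)}}(t)\leq rh_V(t)$. We apply Lemma \ref{hilb}(ii) to $V$, and Lemma \ref{hilb}(iii) to $V^{(2)}$ and the squares of the given forms. For $t\geq2Ns$, this gives
$$(r+1)\binom{t-2Ns+i}{i}\leq r\binom{t+i}{i}.$$
This is false when $t/s$ is a large enough constant.

So there are $r$ elements of $I$, of degree $O(s)$, with a maximal Jacobian minor $J\notin I$, say the one given by the last $r$ variables. The open set $U=V\cap\{J\neq0\}$ is smooth, with \'etale coordinates $x_1,\ldots,x_i$. If $\partial_1,\ldots,\partial_i$ are the corresponding derivations of $K$, each $J\partial_lx_j$ is a polynomial of degree $O(s)$.

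By Lemma \ref{count}, $J$ has $O(sp^{i-1}\deg V)$ rational zeros on $V$. For small $\sigma$, we get
\begin{equation}\label{many}
|U(\F_p)|\geq\gamma'p^i\deg V,\qquad\text{where }\gamma'=\gamma/(2N+2).
\end{equation}
Having a smooth rational point, $V$ is geometrically integral. Lemma \ref{count} also shows that a polynomial $g\notin I$ satisfies
\begin{equation}\label{orders}
\sum_{P\in U(\F_p)}\operatorname{ord}_P(g)\leq p^{i-1}\deg g\,\deg V.
\end{equation}

\step{Step 2. Nonconstant $p$--th powers have large degree.}
Let $\phi\in K\setminus\F_p$, and suppose that $\phi^p=g_1/g_2$ for polynomials $g_1,g_2$ of degree at most $d$. If $P\in U(\F_p)$ and $g_2(P)\neq0$, then $\phi$ is regular at $P$, with some value $\lambda\in\F_p$. The nonzero function $g_1-\lambda g_2=g_2(\phi-\lambda)^p$ has order at least $p$ at $P$. Apply (\ref{orders}) to these $p$ polynomials and to $g_2$. We obtain $|U(\F_p)|\leq2dp^{i-1}\deg V$, whence $d\geq\gamma'p/2$.

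\step{Step 3. The auxiliary polynomial.}
Choose $e$, depending only on $N$ and $\gamma$, so large that $M=\lfloor2e/\gamma'\rfloor+1$ satisfies $M^i<\binom{e+i+1}{i+1}$. We shall prove that $\deg V\leq e$. From now on, implied constants may depend on $e$, and $p>M$.

Assume that $\deg V>e$. Let $g_1,\ldots,g_b$ be a basis over $\F_p$ of the polynomials of degree at most $e$ modulo $I$. Since $V_k$ projects birationally onto a hypersurface of degree greater than $e$ in $\P^{i+1}$, we have $b\geq\binom{e+i+1}{i+1}>M^i$. So the linear system
$$\sum_{\nu=1}^bA_\nu\,\partial^\beta g_\nu=0\qquad(|\beta|<M)$$
has a nonzero solution $A\in K^b$. By Step 1 and Cramer's rule, we can take the $A_\nu$ to be polynomials of degree $O(s)$. Put $H=\sum A_\nu g_\nu^p$. Its degree is at most $2ep$ if $\sigma$ is small.

At a point $P\in U(\F_p)$, Taylor's formula gives
$$g_\nu^p\equiv g_\nu(P)\equiv\sum_{|\beta|<M}\frac{(x(P)-x)^\beta}{\beta!}\,\partial^\beta g_\nu\pmod{\mathfrak m_P^M}.$$
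Thus $H$ has order at least $M$ at $P$. Since $M\gamma'>2e$, inequalities (\ref{many}) and (\ref{orders}) force $H=0$ in $K$.

\step{Step 4. The contradiction.}
Let $\mathcal E\subset K^b$ be the $K$--span of all the derivatives $\partial^\beta A$. It is stable under the $\partial_l$, and it is spanned by the derivatives of order less than $b$. Differentiating $H=0$ shows that $\mathcal E$ is orthogonal to $(g_1^p,\ldots,g_b^p)$.

Let $(\lambda_\nu)$ be a row of the reduced echelon basis of $\mathcal E$. Its derivatives lie in $\mathcal E$ and vanish in all pivot columns, so they are zero. Hence each $\lambda_\nu$ is a $p$--th power in $K$. By Cramer's rule, it is also a quotient of polynomials of degree $O(s)$. For small $\sigma$, Step 2 gives $\lambda_\nu\in\F_p$. Then $(\sum\lambda_\nu g_\nu)^p=0$, which contradicts the independence of the $g_\nu$.
\end{proof}

The next statement removes the hypothesis on the equations.

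\begin{prop}\label{enlarge}
For all $\gamma>0$ and $0<\sigma\leq1$ there is $D$ such that the following holds for large $p$. Let $W\subset\P^N$ be an integral subscheme, and let $T\subset W(\F_p)$ satisfy $|T|\geq\gamma h_W(\lfloor\sigma p\rfloor)$. Then $W$ lies in a variety $V$ over $\F_p$ with $\deg V\leq D$ and $|T|\geq p^{\dim V}/D$.
\end{prop}

\begin{proof}
Put $\sigma_{N+1}=\sigma$. For $l=N,\ldots,0$, put $\gamma_l=\gamma(\sigma_{l+1}/2)^N/N!$, and choose a positive $\sigma_l\leq\sigma_{l+1}/(3N)$ for which Proposition \ref{stepanov} holds with $\gamma_l$. Let $s_l=\lfloor\sigma_lp\rfloor$.

The zero sets $B_l$ of $I(W)_{s_l}$ decrease with $l$. Let $i_l$ be the largest dimension of a component of $B_l$ containing $W$. As $N\geq i_0\geq\cdots\geq i_{N+1}\geq0$, we have $i_l=i_{l+1}=i$ for some $l$. Let $V\supset W$ be a component of $B_{l+1}$ of dimension $i$. It is also a component of $B_l$. By Lemma \ref{hilb}(iii),
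$$|T|\geq\gamma h_W(s_{l+1})=\gamma h_V(s_{l+1})\geq\gamma\deg V\binom{s_{l+1}-Ns_l+i}{i}\geq\gamma_l\,p^i\deg V.$$
Proposition \ref{stepanov} applies to $V$ with $s=s_l$.
\end{proof}

\section{End of the proof of Theorem \ref{reg}}\label{secend}

\subsection*{Context}
Implied constants depend only on $N$, and $\Gamma$ is nonempty. We may assume that $p$ is large, since otherwise we can take a single part, with $V=\P^N$ and $D=p^N$. By (\ref{full}), only the degrees $\delta p\leq m\leq Np$ need to be considered.

\begin{proof}[Proof of Theorem \ref{reg}]
We choose a partition whose varieties are, on average, of nearly maximal dimension. We then show that its parts are almost independent.

\step{Step 1. Choice of the partition.}
Define the \emph{weight} of a partition as $\sum_\nu|\Gamma_\nu|\dim V_\nu/|\Gamma|$. Let $w(D)\in[0,N]$ be the largest weight of a $D$--partition. It is defined for all $D\geq1$, thanks to the partition into points.

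To each $D$ we attach $\gamma=\delta/(4K_ND^2)$ and a number $\sigma>0$ which is small enough, in terms of $N$, $\delta$ and $D$, for the estimates below. Let $D'\geq D$ be a constant given by Proposition \ref{enlarge} for $\gamma$ and $\sigma$. Iterate the map $D\mapsto D'$, starting from $1$. After at most $4N/\delta$ steps, we reach a value $D$ with
\begin{equation}\label{stable}
w(D')\leq w(D)+\delta/4.
\end{equation}
This $D$ is bounded in terms of $N$ and $\delta$. We fix a $D$--partition of weight $w(D)$. By definition,
\begin{equation}\label{mass}
\sum_\nu p^{\dim V_\nu}\deg V_\nu\leq D^2|\Gamma|.
\end{equation}

Put $s=\lfloor\sigma p\rfloor$ and $\omega=(s+1)/p\leq2\sigma\leq1$. Let $U_j$ be the union of the $V_\nu$ of dimension at least $j$, and let $B_j$ be the zero set of $I(U_j)_s$. Thus $B_0\supset B_1\supset\cdots\supset B_{N+1}=\emptyset$. By Lemma \ref{hilb}(ii), Lemma \ref{hilb}(iv) and (\ref{mass}), the components $W$ of $B_j$ satisfy
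\begin{equation}\label{comp}
\sum_Wh_W(s)\leq K_ND^2\omega^j|\Gamma|.
\end{equation}
Call an index $\nu$ with $\dim V_\nu=j$ \emph{good} if $V_\nu$ is a component of $B_0$ and is not contained in $B_{j+1}$.

\step{Step 2. Most points lie in good parts.}
There are two kinds of other indices.

\smallbreak
\textbf{Case 2.1.} Suppose that $V_\nu$ is strictly contained in a component $W$ of $B_0$. Assign each such $\nu$ to one such $W$, and let $T_W$ be the union of the parts assigned to $W$. By (\ref{comp}), the sets $T_W$ with $|T_W|<\gamma h_W(s)$ contain at most $\delta|\Gamma|/4$ points in all.

To each of the other sets $T_W$, Proposition \ref{enlarge} attaches a variety $V\supset W$. Replace the parts making up $T_W$ by the single part $T_W$, with this variety, and then merge parts which have the same variety. The result is a $D'$--partition, in which the dimension attached to each point of these sets has increased. By (\ref{stable}), these sets also contain at most $\delta|\Gamma|/4$ points in all.

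\smallbreak
\textbf{Case 2.2.} Suppose that $V_\nu$ has dimension $j$, is a component of $B_0$, and lies in $B_{j+1}$. Then it is a component of $B_{j+1}$. We have $h_{V_\nu}(s)\geq\binom{s+j}{j}\geq(\omega p)^j/j!$. By (\ref{comp}) for $B_{j+1}$, there are $O(D^2\omega|\Gamma|/p^j)$ such indices. Each part has $O(Dp^j)$ points, by Lemma \ref{count}. Summing over $j$, these parts contain $O(D^3\sigma|\Gamma|)$ points.

\step{Step 3. The good parts are almost independent.}
We now work over $k$. Let $Z_j$ be the union of the good $V_\nu$ of dimension $j$, and let $T_j$ be the union of the corresponding parts. A general form $g_j\in I(U_{j+1})_s$ vanishes on no component of $Z_j$. The space $G_j=g_jS_{m-s}$ vanishes on $T_l$ for all $l>j$. By triangularity, $h_\Gamma(m)$ is at least the sum of the ranks of the evaluation maps $G_j\to k^{T_j}$.

The $j$--th map factors through the direct sum of the spaces $S_m/I(V_\nu)_m$, over the components $V_\nu$ of $Z_j$. By Lemma \ref{hilb}(ii), this sum has dimension at most $\deg Z_j\binom{m+j}{j}$. The image of $G_j$ in it has dimension $h_{Z_j}(m-s)$. We have $m\geq(N+1)s$ for small $\sigma$, and $Z_j$ is a union of components of $B_0$. So Lemma \ref{hilb}(iii) gives
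$$h_{Z_j}(m-s)\geq\deg Z_j\binom{m-(N+1)s+j}{j}.$$
As $m\leq Np$, the image of $G_j$ has codimension $O(\sigma p^j\deg Z_j)$, which is $O(D^2\sigma|\Gamma|)$ by (\ref{mass}). Therefore
$$h_\Gamma(m)\geq\sum_{\nu\text{ good}}h_{\Gamma_\nu}(m)-O(D^2\sigma|\Gamma|).$$

\step{Conclusion.}
By Steps 2 and 3,
$$h_\Gamma(m)\geq\sum_\nu h_{\Gamma_\nu}(m)-\big(\delta/2+O(D^3\sigma)\big)|\Gamma|.$$
For small $\sigma$, this is the required inequality.
\end{proof}

\section*{Conclusion}
A single local invariant, the Hilbert function of a Frobenius neighbourhood, gives the asymptotic dimension of the codes $C_m(X)$ over all finite fields. Applied to subvarieties, it gives the order of their dual minimum distance over prime fields.

Our constants are not explicit, and we do not describe the dual distance inside the transition intervals. Over other fields, Remark \ref{herm} shows that a structure theorem must allow some varieties of unbounded degree. We do not know whether Theorem \ref{dual} itself remains true there.

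\begin{thebibliography}{99}

\bibitem{Ban} I. Banerjee, Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem, arXiv:2403.07272.

\bibitem{Bom} E. Bombieri, Counting points on curves over finite fields (d'apr\`es S. A. Stepanov), S\'eminaire Bourbaki, exp. 430 (1973).

\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, Finite Fields Appl. 12 (2006).

\bibitem{Cha} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, Bull. Soc. Math. France 117 (1989).

\bibitem{CP} M. Chardin and P. Philippon, R\'egularit\'e et interpolation, J. Algebraic Geom. 8 (1999); erratum, 11 (2002).

\bibitem{CCZ} N. Chen, B. Church and J. Zhao, Curves on complete intersections and measures of irrationality, arXiv:2406.12101.

\bibitem{Cou} A. Couvreur, The dual minimum distance of arbitrary-dimensional algebraic--geometric codes, J. Algebra 350 (2012).

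\bibitem{Cou2} A. Couvreur, Differential approach for the study of duals of algebraic-geometric codes on surfaces, arXiv:0905.2341.

\bibitem{CD} A. Couvreur and I. Duursma, Evaluation codes from smooth quadric surfaces and twisted Segre varieties, Des. Codes Cryptogr. 66 (2013).

\bibitem{CLP} A. Couvreur, P. Lebacque and M. Perret, Toward good families of codes from towers of surfaces, Contemp. Math. 770 (2021).

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995).

\bibitem{End} Endomorphism towers of graded powers, syzygies and points in projective space, preprint, arXiv:2612.25415.

\bibitem{Han} S. H. Hansen, Error-correcting codes from higher-dimensional varieties, Finite Fields Appl. 7 (2001).

\bibitem{JZ} A. Jaikin-Zapirain, The base change in the Atiyah and the L\"uck approximation conjectures, Geom. Funct. Anal. 29 (2019).

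\bibitem{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LU} J. Levinson and B. Ullery, A Cayley--Bacharach theorem and plane configurations, arXiv:2102.08525.

\bibitem{Lit} J. B. Little, Algebraic geometry codes from higher dimensional varieties, arXiv:0802.2349.

\bibitem{Mon} P. Monsky, The Hilbert--Kunz function, Math. Ann. 263 (1983).

\bibitem{MS} M. Musta\c{t}\u{a} and K. Schwede, A Frobenius variant of Seshadri constants, Math. Ann. 358 (2014).

\bibitem{Pic} N. Picoco, Geometry of points satisfying Cayley--Bacharach conditions and applications, arXiv:2201.01665.

\bibitem{Rua} D. Ruano, On the parameters of $r$-dimensional toric codes, Finite Fields Appl. 13 (2007).

\bibitem{SS} G. Scheja and U. Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, J. Reine Angew. Math. 278/279 (1975).

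\bibitem{Sor} A. B. S{\o}rensen, Projective Reed--Muller codes, IEEE Trans. Inform. Theory 37 (1991).

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, Proc. London Math. Soc. 52 (1986).

\bibitem{Tri} V. Trivedi, Hilbert--Kunz density function and Hilbert--Kunz multiplicity, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{Vol} J. F. Voloch, On the number of values taken by a polynomial over a finite field, Acta Arith. 52 (1989).

\bibitem{Wal} M. N. Walsh, The polynomial method over varieties, Invent. Math. 222 (2020).

\end{thebibliography}

\end{document}
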